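\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Dk}{\mathcal{D}_k}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}%
  {\baselineskip}{0.5\baselineskip}{\scshape\large\centering}}
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{0mm}%
  {0.7\baselineskip}{-5pt}{\itshape\normalsize}}
\makeatother

\title{\textbf{From ALE to ALF gravitational instantons\\
by the maximum principle}}
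\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Auvray's existence theorem for ALF hyperk\"ahler
metrics on the minimal resolution of a dihedral singularity. The metrics are
limits of solutions of Dirichlet problems, which are squeezed between two
explicit Gibbons--Hawking potentials. The proof needs no gluing, no weighted
spaces and no non-compact Calabi--Yau theorem, and it gives cubic decay
towards the Taub-NUT metric, with estimates on all derivatives.
\end{abstract}

\section*{Introduction}

This article concerns a theorem of Auvray \cite{auv1}, which turns an ALE
gravitational instanton on the minimal resolution of a dihedral singularity
into ALF ones with the same complex structure, volume form and K\"ahler
class. We first fix the setting.

\paragraph{Basic material.}
On $\C^2$, let $\e$ be the euclidean metric, $\Omega_\e$ its volume form, and
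\[
 r^2=|z_1|^2+|z_2|^2,\qquad w=z_1z_2,\qquad dd^c=2i\partial\dbar .
\]
For $k\geq2$, the binary dihedral group $\Dk\subset SU(2)$ is generated by
$\operatorname{diag}(e^{i\pi/k},e^{-i\pi/k})$ and
$\tau:(z_1,z_2)\mapsto(z_2,-z_1)$. Let $(X,I_1^X)$ be the minimal resolution
of $\C^2/\Dk$, and $E$ its exceptional divisor. Tensors on $X\setminus E$ are
identified with $\Dk$-invariant tensors on $\C^2\setminus\{0\}$. We put $r=0$
on $E$, and $X_T=\{r\leq T\}\subset X$.

As in \cite{auv1}, we are given an ALE gravitational instanton on $X$: a
hyperk\"ahler metric $g$, K\"ahler for $I_1^X$, and asymptotic to $\e$ under
the above identification. Denote by $\omega_g$ its K\"ahler form, by
$\Omega_g$ its volume form and by $\theta$ its holomorphic symplectic form,
so that $\theta\wedge\overline\theta=4\Omega_g=2\omega_g^2$. On
$\C^2\setminus\{0\}$ we have $\theta=h\,dz_1\wedge dz_2$, with $h$
holomorphic and $|h|\to1$ at infinity. By the theorems of Hartogs and
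Liouville $h$ is constant, so
\begin{equation}\label{eq_vol}
 \Omega_g=\Omega_\e\quad\text{on }X\setminus E .
\end{equation}

The model at infinity depends on a mass $m>0$. Define functions $y$ and $R$ on
$\C^2$ by
\begin{equation}\label{eq_yR}
 R+y=e^{-4my}|z_1|^2,\qquad R-y=e^{4my}|z_2|^2 ,
\end{equation}
and set
\begin{equation}\label{eq_phi}
 \varphi=my^2+\frac m2|w|^2+\frac R2 .
\end{equation}
This is LeBrun's potential \cite{leb}; the variables $u,v$ used for it in
\cite{auv1} are $\sqrt{R\pm y}$. The \emph{Taub-NUT metric} $\f=\f_m$ is the
metric with K\"ahler form $dd^c\varphi$. The properties of $\f$ that we need
are proved in part \ref{part_TN}.

\paragraph{Results.}
We prove the following statement.

\begin{thrm}\label{thm_main}
For every $m\in(0,+\infty)$ there is a complete hyperk\"ahler metric $g_m$ on
$X$, K\"ahler for $I_1^X$, whose volume form is $\Omega_g$, whose K\"ahler
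form is cohomologous to $\omega_g$, and which satisfies at infinity
\[
 \big|(\nabla^{\f_m})^\ell(g_m-\f_m)\big|_{\f_m}=O(R^{-3-\ell})
 \qquad\text{for all }\ell\geq0 .
\]
\end{thrm}

This contains the main theorem of \cite{auv1} (Theorem 1 there), in which the
estimate is $O(R^{-2-\delta})$, for $\ell=0,1$ and any $\delta\in(0,1)$.

The idea is as follows. Seen on $\C^2$, a potential for $g_m$ is a solution of
the same Monge--Amp\`ere equation as $\varphi$, with a logarithmic pole at the
origin. Splitting the centre of the Taub-NUT metric into two gives explicit
solutions $\psi_a$ of this equation. They differ from $\varphi$ by
$O(R^{-1})$, and their poles are as strong as we please. The maximum principle
therefore confines the unknown potential between some $\psi_a$ and $\varphi$.
This single inequality gives both existence and decay.

Apart from Schauder estimates and classical facts on Kleinian singularities,
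we quote two results: the solvability of the Dirichlet problem on a compact
manifold with boundary (Theorem \ref{thm_GL}), and Savin's regularity theorem
on a euclidean ball (Theorem \ref{thm_savin}). The first is used only for
existence, with no control on its constants. No result of \cite{auv1} is used.

\paragraph{Organization of the article.}
Part \ref{part_TN} introduces the barriers $\psi_a$. Part \ref{part_appl}
proves Theorem \ref{thm_main}, up to a regularity statement at infinity which
is the object of part \ref{part_reg}.

\medskip

Let us situate this proof with respect to earlier work. In \cite{auv1}, $g$ is
glued to $\f$, the result is corrected near infinity and put in Bianchi gauge,
and a Calabi--Yau theorem for ALF manifolds is then proved by Moser iteration
and the continuity method in weighted spaces. We neither use nor reprove that
auxiliary theorem. The argument can be shortened by gluing more carefully and
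quoting the non-compact Calabi--Yau theory of Tian--Yau and Hein
\cite{ty,hein}, as Min does in higher dimensions \cite{min}. The global
analysis is then contained in the quoted theorem; here it is replaced by
Proposition \ref{prop_trap}. Dihedral ALF instantons have also been obtained
by twistor methods \cite{ck,ch}, by a Kummer construction \cite{bm}, and on
deformations of the singularity \cite{auv2}. They are classified by Chen and
Chen \cite{cc}, who prove cubic decay in a suitably chosen chart.

Several of our tools are borrowed. The multi-centre metrics are those of
Gibbons and Hawking \cite{gh}, and their description by a Legendre transform
is due to Lindstr\"om and Ro\v{c}ek, see \cite{hklr}. Exhaustion between a
sub- and a supersolution is the method of Caffarelli and Li \cite{cl} for the
real Monge--Amp\`ere equation; Ricci-flat metrics on expanding domains are
also used by Liu \cite{liu}, for euclidean volume growth. Savin's theorem was
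applied to the complex Monge--Amp\`ere equation at large scales by Y.~Wang
\cite{wang}, and on local covers of collapsing torus fibrations by Y.~Li
\cite{li}. What we believe to be new is the use of the two-centre potential
as a barrier, and the proof that results from it.

\section{Taub-NUT potentials on $\C^2$}\label{part_TN}

The mass $m$ is fixed from now on, and constants may depend on it.

\begin{df}
A \emph{Calabi--Yau potential} on an open subset of $\C^2$ is a smooth real
function $U$ with $dd^cU>0$ and $(dd^cU)^2=2\Omega_\e$. The last equation
means that $\det(U_{i\bar\jmath})=\frac1{16}$.
\end{df}

\subsection{LeBrun's potential as a Legendre transform}

Let $G(t,w)$ be a harmonic function on $\R\times\C^*\subset\R^3$ such that
$V:=G_{tt}\geq2m$. On $\{w\neq0\}\subset\C^2$, put $x=\log|z_1|$ and
\[
 G^*(z)=\max_{t\in\R}\,\big(tx-G(t,w)\big).
\]

\begin{lem}\label{lem_legendre}
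The function $G^*$ is a Calabi--Yau potential on $\{w\neq0\}$.
\end{lem}

\begin{proof}
The maximum is attained at the unique solution $t=t(z)$ of $G_t(t,w)=x$, and
$t(z)$ is smooth. If $s$ is a local branch of $\log z_1$, then $(s,w)$ are
holomorphic coordinates and $ds\wedge dw=dz_1\wedge dz_2$. Differentiating
the relation $G_t=\Re s$ and the formula $G^*=t\Re s-G$, we get
\[
 \gamma:=2V\,\partial t=ds-2G_{tw}\,dw,\qquad
 \partial G^*=\tfrac t2\,ds-G_w\,dw .
\]
Hence
$\partial\dbar G^*=\frac12\gamma\wedge\dbar t-G_{w\bar w}\,dw\wedge d\bar w$.
Now $\dbar t=\overline\gamma/2V$, and $G_{w\bar w}=-V/4$ by harmonicity, so
\begin{equation}\label{eq_GH}
 dd^cG^*=\tfrac i2\big(V^{-1}\gamma\wedge\overline\gamma
 +V\,dw\wedge d\bar w\big).
\end{equation}
This form is positive. Its square is $2\Omega_\e$, because
$\gamma\wedge dw=dz_1\wedge dz_2$.
\end{proof}

We now turn to $\varphi$. By \eqref{eq_yR}, $y$ is the unique zero of
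$t\mapsto 2t-e^{-4mt}|z_1|^2+e^{4mt}|z_2|^2$, a function with positive
derivative. Thus $y$, $R$ and $\varphi$ are smooth on $\C^2$. The functions
$R$, $|y|$ and $\varphi$ are $\Dk$-invariant, and $y\circ\tau=-y$. We also
read from \eqref{eq_yR} that $R^2=y^2+|w|^2$, that $r^2\leq2Re^{4mR}$, so
that $R$ is proper, and that
\begin{equation}\label{eq_x}
 \log|z_1|=2my+\tfrac12\log(R+y)\qquad\text{where }z_1\neq0 .
\end{equation}

Write $\rho=\rho(t,w)=(t^2+|w|^2)^{1/2}$, and consider
\[
 F(t,w)=mt^2-\frac m2|w|^2+\frac12\big(t\log(\rho+t)-\rho\big).
\]
For $w\neq0$ one computes
\[
 F_t=2mt+\tfrac12\log(\rho+t),\qquad
 F_w=-\frac m2\bar w-\frac{\rho-t}{4w},\qquad
 F_{tt}=2m+\frac1{2\rho}=-4F_{w\bar w},
\]
so Lemma \ref{lem_legendre} applies to $F$. By \eqref{eq_x}, the maximum
defining $F^*$ is attained at $t=y$. Substituting this value gives
\begin{equation}\label{eq_Fstar}
 F^*=yx-F(y,w)=\varphi .
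\end{equation}
By continuity, $dd^c\varphi\geq0$ and $(dd^c\varphi)^2=2\Omega_\e$ on all of
$\C^2$. Hence $\varphi$ is a Calabi--Yau potential on $\C^2$. Since
$\Re\gamma=V\,dy$, formula \eqref{eq_GH} is the usual expression
\[
 \f=V\big(dy^2+|dw|^2\big)+V^{-1}(\Im\gamma)^2,\qquad V=2m+\frac1{2R},
\]
of the Taub-NUT metric. In particular $\f\geq2m\,dR^2$, so $\f$ is complete.

\subsection{Splitting the centre}

For $a>0$, define
\[
 F_a(t,w)=\tfrac12\big(F(t+a,w)+F(t-a,w)\big)-ma^2,\qquad \psi_a=F_a^* .
\]
By Lemma \ref{lem_legendre}, $\psi_a$ is a Calabi--Yau potential on
$\{w\neq0\}$. The corresponding function $V$ has two poles, at $(\pm a,0)$.

\begin{prop}\label{prop_barrier}
On $\{w\neq0\}$ one has:
\begin{enumerate}
 \item[\rm(i)] $\psi_a\leq\varphi$ everywhere, and
  $\varphi-\psi_a\leq\dfrac{a^2}{4(R-a)}$ where $R>a$;
 \item[\rm(ii)] $\psi_a\leq a\log r+C$ where $r\leq1$, for some constant
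  $C=C(a,m)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Taylor's formula, there is $t'\in[t-a,t+a]$ such that
\[
 (F_a-F)(t,w)=\frac{a^2}2F_{tt}(t',w)-ma^2=\frac{a^2}{4\rho(t',w)} .
\]
Thus $F_a\geq F$, and $\psi_a\leq\varphi$. Taking $t=y$, we have
$\rho(t',w)\geq R-a$, and by \eqref{eq_Fstar},
$\psi_a\geq yx-F_a(y,w)=\varphi-(F_a-F)(y,w)$.

(ii) Put $b=\log r$. For every $t$,
\begin{align*}
 tx-F_a(t,w)={}&\tfrac12\big[(t+a)(x-b)-F(t+a,w)\big]\\
 &+\tfrac12\big[(t-a)(x+b)-F(t-a,w)\big]+ab+ma^2 .
\end{align*}
As $F^*=\varphi$, the two brackets are at most $\varphi(z_1/r,rz_2)$ and
$\varphi(rz_1,z_2/r)$ respectively. When $r\leq1$ both points lie in the
closed unit ball, on which $\varphi$ is bounded.
\end{proof}

\section{Application to the minimal resolution}\label{part_appl}

\subsection{The program}

We look for the K\"ahler form of $g_m$ as $\omega_g+dd^cu$, where
$u\in C^\infty(X)$ satisfies
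\begin{equation}\label{eq_MA}
 \omega_g+dd^cu>0,\qquad(\omega_g+dd^cu)^2=\omega_g^2 .
\end{equation}
There are three steps:
\begin{enumerate}
 \item write $\omega_g=dd^c\varphi_g$ outside $E$, where $\varphi_g$ has a
  logarithmic pole;
 \item solve \eqref{eq_MA} on $X_j$ with boundary values $\varphi-\varphi_g$,
  and compare the solution with the potentials of part \ref{part_TN};
 \item let $j$ go to infinity.
\end{enumerate}
We shall repeatedly use a classical remark, which also appears in
\cite{auv1}. If two K\"ahler forms $\alpha$ and $\beta=\alpha+dd^ch$ on a
complex surface satisfy $\alpha^2=\beta^2$, then
\begin{equation}\label{eq_harm}
 (\alpha+\beta)\wedge dd^ch=0 .
\end{equation}
So $h$ is harmonic for the K\"ahler form $\alpha+\beta$, and obeys the maximum
and minimum principles. This applies to the difference of two solutions of
\eqref{eq_MA}, and to the difference of two Calabi--Yau potentials.

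\subsection{A potential for the ALE metric}

We recall some standard facts on the resolution, see \cite[Ch.~III]{bhpv}. The
components $E_1,\dots,E_{k+2}$ of $E$ form a basis of $H_2(X,\R)$. The matrix
$(-E_i\cdot E_l)$ is the Cartan matrix of type $D_{k+2}$, whose inverse has
positive entries. Finally the singularity is rational, so
$H^1(X,\mathcal O_X)=0$, and every exact real $(1,1)$-form on $X$ is therefore
$dd^c$ of a smooth function.

\begin{lem}\label{lem_phig}
There are $\varphi_g\in C^\infty(X\setminus E)$ and constants $a,C>0$ such
that $dd^c\varphi_g=\omega_g$, $\varphi_g\to-\infty$ as $r\to0$, and
$\varphi_g\geq a\log r-C$ for $0<r\leq1$.
\end{lem}

\begin{proof}
Let $\sigma_i$ be a section of $\mathcal O(E_i)$ with divisor $E_i$, and fix a
smooth hermitian metric on this bundle. Then $dd^c\log|\sigma_i|$ extends from
$X\setminus E_i$ to a smooth closed form $\beta_i$ on $X$, with
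$\int_{E_l}\beta_i=-2\pi E_i\cdot E_l$. Since $\int_{E_l}\omega_g>0$ for all
$l$, we have $[\omega_g]=\sum c_i[\beta_i]$ with all $c_i>0$. Write
$\omega_g=\sum c_i\beta_i+dd^ch$ with $h\in C^\infty(X)$, and set
\[
 \varphi_g=h+\sum c_i\log|\sigma_i| .
\]
Only the lower bound remains to be checked. The invariant polynomials
$P_1=z_1^{4k}+z_2^{4k}$ and $P_2=(z_1z_2)^{2k}$ are homogeneous of degree
$4k$, and the origin is their only common zero. They define holomorphic
functions on $X$ which vanish on each $E_i$. Hence, on the compact set
$\{r\leq1\}\subset X$,
\[
 r^{4k}\leq C\big(|P_1|+|P_2|\big)\leq C'|\sigma_i| ,
\]
and we can take $a=4k\sum c_i$.
\end{proof}

We fix $\varphi_g$ and $a$ for the rest of the article.

\subsection{Solving the equation on compact domains}

The next statement is a special case of \cite[Thm.~1.1]{gl}, which extends the
theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{ckns} to manifolds.

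\begin{thm}[Guan--Li]\label{thm_GL}
Let $(M,\omega)$ be a compact K\"ahler surface with smooth non-empty boundary.
Suppose that $\underline u\in C^\infty(M)$ satisfies
$\omega+dd^c\underline u>0$ and $(\omega+dd^c\underline u)^2\geq\omega^2$.
Then there is $u\in C^\infty(M)$, equal to $\underline u$ on $\partial M$,
with $\omega+dd^cu>0$ and $(\omega+dd^cu)^2=\omega^2$.
\end{thm}

\begin{lem}\label{lem_dirichlet}
For $T\geq2$, equation \eqref{eq_MA} has a smooth solution on $X_T$ with any
prescribed smooth boundary values.
\end{lem}

\begin{proof}
Extend the boundary values to a function $b\in C^\infty(X_T)$ supported in
$\{r>1\}$. Let $\kappa:\R\to\R$ be smooth, convex and nondecreasing, constant
near $0$, with $\kappa(t)=t$ for $t\geq1$. Then $\kappa(r^2)$ is smooth and
plurisubharmonic on $X$, and strictly plurisubharmonic on the support of $b$.
For large $A$, the function $\underline u=b+A(\kappa(r^2)-T^2)$ satisfies
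$dd^c\underline u\geq0$, and Theorem \ref{thm_GL} applies.
\end{proof}

For each integer $j\geq2$, let $u_j$ be the solution on $X_j$ with boundary
values $\varphi-\varphi_g$, and put $U_j=\varphi_g+u_j$. By \eqref{eq_vol},
$U_j$ is a Calabi--Yau potential on $\{0<r<j\}\subset\C^2$. It equals
$\varphi$ on $\{r=j\}$. The following estimate is the heart of the proof.

\begin{prop}\label{prop_trap}
For every $j$, one has
\[
 0\leq\varphi-U_j\leq\frac{a^2}{4(R-a)}\qquad\text{on }\{R>a,\ r\leq j\}.
\]
\end{prop}

\begin{proof}
The function $U_j-\varphi$ vanishes on $\{r=j\}$ and tends to $-\infty$ at the
origin. By the maximum principle, $U_j\leq\varphi$.

For the other inequality, we work on $D=\{w\neq0,\ r\leq j\}\subset\C^2$. The
function $U_j-\psi_a$ is bounded below on $D$, by a constant which may depend
on $j$. For $r\leq1$ this follows from Lemma \ref{lem_phig} and Proposition
\ref{prop_barrier}(ii), and for $r\geq1$ from $\psi_a\leq\varphi$. Thus for
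$\varepsilon>0$, the function
\[
 h=U_j-\psi_a-\varepsilon\log\big(|w|/j^2\big)
\]
tends to $+\infty$ as $w\to0$, and attains its minimum on $D$. As $\log|w|$ is
pluriharmonic, $h$ is a difference of Calabi--Yau potentials, so the minimum
is attained on $\{r=j\}$. There $U_j=\varphi\geq\psi_a$ and $|w|\leq j^2$,
whence $h\geq0$ on $D$. Letting $\varepsilon\to0$ gives $U_j\geq\psi_a$ on
$D$. The claim now follows from Proposition \ref{prop_barrier}(i) where
$w\neq0$, and by continuity where $w=0$.
\end{proof}

\subsection{Passing to the limit}

To conclude, we need the following statement about $\C^2$, which we prove in
part \ref{part_reg}.

\begin{prop}\label{prop_reg}
Let $U_j$ be Calabi--Yau potentials on $\{0<r<j\}$ which converge locally
uniformly to a function $U$. Assume that $|U_j-\varphi|\leq A/R$ wherever
$R\geq R_0$, with $A$ and $R_0$ independent of $j$. Then $U$ is a Calabi--Yau
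potential on $\{R>R_1\}$ for some $R_1$, and
\[
 \big|(\nabla^\f)^\ell dd^c(U-\varphi)\big|_\f=O(R^{-3-\ell})
 \qquad\text{for all }\ell\geq0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Convergence.} Let $j$ be so large that $R>a$ on $\partial X_j$, and let
$l\geq j$. On $\partial X_j$ we have $u_l-u_j=U_l-\varphi$. The maximum
principle and Proposition \ref{prop_trap} give
\[
 \sup_{X_j}|u_l-u_j|\leq\sup_{\partial X_j}\frac{a^2}{4(R-a)} .
\]
The right-hand side tends to $0$ as $j\to\infty$, because $R$ is proper. So
$(u_j)$ converges locally uniformly on $X$ to a function $u$.

\emph{Smoothness.} By Proposition \ref{prop_trap}, we may apply Proposition
\ref{prop_reg}, with $A=a^2/2$, $R_0=2a$ and $U=\varphi_g+u$. Hence $u$ is a
smooth solution of \eqref{eq_MA} on $\{R>R_1\}$. Choose $T\geq2$ so that this
set contains $\{r\geq T\}$. By Lemma \ref{lem_dirichlet}, \eqref{eq_MA} has a
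smooth solution $u'$ on $X_T$ which equals $u$ on $\partial X_T$. By the
maximum principle,
\[
 \sup_{X_T}|u_j-u'|\leq\sup_{\partial X_T}|u_j-u|\longrightarrow0 .
\]
Thus $u=u'$ on $X_T$, and $u$ is a smooth solution of \eqref{eq_MA} on all of
$X$.

\emph{Properties of the metric.} Let $g_m$ be the metric with K\"ahler form
$\omega_m=\omega_g+dd^cu$. This form is cohomologous to $\omega_g$, and the
volume form of $g_m$ is $\Omega_g$. Outside $E$ we have
$\omega_m-dd^c\varphi=dd^c(U-\varphi)$, and the complex structure is parallel
for $\f$. So Proposition \ref{prop_reg} gives the stated asymptotics, and
$g_m$ is complete because $\f$ is. Finally
$\theta\wedge\overline\theta=2\omega_m^2$, so the holomorphic section $\theta$
of $K_X$ has constant norm for $g_m$, and is therefore parallel. The holonomy
of $g_m$ then lies in $SU(2)=Sp(1)$, which means that $g_m$ is hyperk\"ahler.
\end{proof}

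\section{Proof of Proposition \ref{prop_reg}}\label{part_reg}

Once the circle fibres are unwrapped, $\varphi$ is close, at scale $R$, to the
quadratic Calabi--Yau potential
\[
 Q(s,w)=\frac{(\Re s)^2}{4m}+\frac m2|w|^2,\qquad(s,w)\in\C^2 .
\]
This reduces the proposition to a statement on the unit ball.

\subsection{Local estimates}

Let $B_t$ denote the euclidean ball of radius $t$ centred at $0$. We use the
following case of \cite[Thm.~1.1]{savin}.

\begin{thm}[Savin]\label{thm_savin}
Let $\mathcal F$ be a continuous nondecreasing function on the real symmetric
$n\times n$ matrices, with $\mathcal F(0)=0$, which is smooth and uniformly
elliptic in a neighbourhood of $0$. There are $\varepsilon,C>0$ and
$\alpha\in(0,1)$ such that every smooth solution of $\mathcal F(D^2h)=0$ on
$B_1$ with $|h|\leq\varepsilon$ satisfies
$\|h\|_{C^{2,\alpha}(B_{1/2})}\leq C$.
\end{thm}

\begin{lem}\label{lem_local}
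There are positive constants $\varepsilon$, $C$ and $C_\ell$ ($\ell\geq0$)
with the following property. If $U$ and $U'$ are Calabi--Yau potentials on
$B_1$ with $|U-Q|\leq\varepsilon$ and $|U'-Q|\leq\varepsilon$, then on
$B_{1/8}$,
\[
 dd^cU\geq C^{-1}dd^cQ,\qquad\|U\|_{C^\ell}\leq C_\ell,\qquad
 \|U-U'\|_{C^\ell}\leq C_\ell\sup_{B_1}|U-U'| .
\]
\end{lem}

\begin{proof}
As in \cite{wang}, set
$\mathcal F(D^2h)=\det\big((Q+h)_{i\bar\jmath}\big)-\frac1{16}$ if the
hermitian matrix $\big((Q+h)_{i\bar\jmath}\big)$ is nonnegative, and
$\mathcal F(D^2h)=-\frac1{16}$ otherwise. Theorem \ref{thm_savin}, applied to
$h=U-Q$, bounds $U$ in $C^{2,\alpha}(B_{1/2})$. Since
$\det(U_{i\bar\jmath})$ is fixed, $dd^cU$ is uniformly positive there.
Differentiating the equation and applying Schauder estimates bounds $U$ in
every $C^\ell(B_{1/4})$. The same holds for $U'$. By \eqref{eq_harm}, $U-U'$
therefore solves on $B_{1/4}$ a uniformly elliptic homogeneous linear
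equation, whose coefficients are bounded in every $C^\ell$. Schauder estimates
for this equation give the last inequality.
\end{proof}

\subsection{Charts at infinity}

The map $\Psi(s,w)=(e^s,we^{-s})$ is a local biholomorphism from $\C^2$ onto
$\{z_1\neq0\}$, and $\Psi^*(dz_1\wedge dz_2)=ds\wedge dw$. Put
$c=\frac14\min(1,m)$.

\begin{lem}\label{lem_chart}
Let $p\in\C^2$ satisfy $y(p)\geq0$ and $\lambda:=R(p)\geq\max(2,8/m)$. Write
$p=\Psi(\zeta_0)$, which is possible by \eqref{eq_yR}. Then on the ball
$\zeta_0+B_{c\lambda}$,
\[
 \lambda/2\leq R\circ\Psi\leq2\lambda\qquad\text{and}\qquad
 |\varphi\circ\Psi-Q|\leq C\lambda\log\lambda ,
\]
where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Write $\zeta_0=(s_0,w_0)$ and $y_0=y(p)$. By \eqref{eq_x}, $\Re s=\xi(y,w)$,
where $\xi(t,w)=2mt+\frac12\log(\rho+t)$ is increasing in $t$ on the interval
where $\rho+t>0$. On the box
\[
 K=\big\{(t,w):\ |t-y_0|\leq\lambda/4,\ |w-w_0|\leq\lambda/4\big\}
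\]
we have $\lambda/2\leq\rho\leq2\lambda$ and $t\geq-\lambda/4$. Hence
$\lambda/4\leq\rho+t\leq4\lambda$ on $K$, and
\begin{equation}\label{eq_box}
 \big|\xi(t,w)-2mt-\tfrac12\log\lambda\big|\leq1 .
\end{equation}
It follows that for $|w-w_0|\leq\lambda/4$,
\[
 \pm\big(\xi(y_0\pm\lambda/4,w)-\Re s_0\big)\geq m\lambda/2-2\geq c\lambda .
\]
By monotonicity, $(y,w)\in K$ at every point of $\zeta_0+B_{c\lambda}$. This
proves the bounds on $R=\rho(y,w)$. Moreover \eqref{eq_box} gives
$\Re s=2my+O(\log\lambda)$, and $|y|\leq2\lambda$. So
$my^2=(\Re s)^2/4m+O(\lambda\log\lambda)$, and we conclude by \eqref{eq_phi}.
\end{proof}

\subsection{Conclusion}

Let $p$ be a point where $\lambda=R(p)$ is large. Since $\tau$ preserves
$\varphi$, $R$, $r$ and $\Omega_\e$ and changes the sign of $y$, we may assume
that $y(p)\geq0$. Take $\zeta_0$ as in Lemma \ref{lem_chart}. To a function
$W$ on $\Psi(\zeta_0+B_{c\lambda})$ we associate the function
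\[
 \widehat W(\zeta)=Q(\zeta)
 +(c\lambda)^{-2}\,(W\circ\Psi-Q)(\zeta_0+c\lambda\zeta),\qquad\zeta\in B_1 .
\]
It differs from $(c\lambda)^{-2}\,W\circ\Psi(\zeta_0+c\lambda\zeta)$ by an
affine function, so it is a Calabi--Yau potential whenever $W$ is. For large
$j$, $U_j$ is defined on the bounded set $\Psi(\zeta_0+B_{c\lambda})$. By
Lemma \ref{lem_chart} and the hypothesis on $U_j$, we then have on $B_1$
\[
 |\widehat\varphi-Q|\leq C\lambda^{-1}\log\lambda,\qquad
 |\widehat U_j-\widehat\varphi|\leq C\lambda^{-3},
\]
with $C$ independent of $p$ and $j$. So there is $R_1$ such that Lemma
\ref{lem_local} applies to $\widehat\varphi$ and $\widehat U_j$ whenever
$\lambda>R_1$. It gives
\[
 \|\widehat U_j-\widehat\varphi\|_{C^\ell(B_{1/8})}\leq C_\ell\lambda^{-3}
 \qquad\text{for all }\ell .
\]
By Ascoli's theorem, the limit $\widehat U$ is a Calabi--Yau potential on
$B_{1/8}$ and satisfies the same bounds. In particular $U$ is a Calabi--Yau
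potential near $p$.

Let $\hat\f$ be the metric with K\"ahler form $dd^c\widehat\varphi$. By Lemma
\ref{lem_local}, it is uniformly equivalent to the euclidean metric on
$B_{1/8}$, and its coefficients are uniformly bounded in every $C^\ell$. In
our chart, $\f$ and $dd^c(U-\varphi)$ pull back to $(c\lambda)^2\hat\f$ and
$(c\lambda)^2dd^c(\widehat U-\widehat\varphi)$. Therefore
\[
 \big|(\nabla^\f)^\ell dd^c(U-\varphi)\big|_\f(p)
 =(c\lambda)^{-\ell}\,
 \big|(\nabla^{\hat\f})^\ell dd^c(\widehat U-\widehat\varphi)\big|_{\hat\f}(0)
 \leq C'_\ell\,\lambda^{-3-\ell}.
\]
This proves Proposition \ref{prop_reg}, and with it Theorem \ref{thm_main}.
\qed

\end{document}
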